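\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\dist}{dist}

\title{Shape Theorems for Long-Range Internal DLA\\ Under Optimal Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study internal diffusion limited aggregation on $\Z^d$ driven by a random walk with a general step $X$, so that the cluster may grow at distant places. We prove that the classical shape theorem holds if and only if
$$\E X=0\quad\text{and}\quad \E|X|^{d+2}<\infty,$$
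and that its inner half holds if and only if $X$ is centred and attracted to a nondegenerate Gaussian law. When $X$ is attracted to any $d$-dimensional strictly stable law, the cluster converges to the solution of an obstacle problem. In the isotropic case we compute the inner radius exactly. This answers questions of da Costa, Thacker and Wade. The proofs adapt the Fourier method that Chen, Li and Zhou used for the nonlocal Stefan problem.
\end{abstract}

\section{Introduction}

{\it Internal diffusion limited aggregation} (internal DLA) describes a cluster that grows from the inside \cite{MD,DF}. Particles are released one at a time from the origin of $\Z^d$, and each one walks until it finds an empty site, where it settles. For simple random walk, Lawler, Bramson and Griffeath \cite{LBG} proved that the cluster is asymptotically a ball.

We consider the {\it long-range version} of this model, in every dimension $d\ge1$. Let $X,X_1,X_2,\dots$ be independent steps with law $p$ on $\Z^d$. Our only standing assumption is
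\begin{description}
\item[(P)] \qquad the support of $p$ generates the group $\Z^d$.
\end{description}
Put $A_0=\emptyset$. The $k$th particle starts at $0$. As long as it is in $A_{k-1}$, it moves by the first $X_i$ that has not been used yet. Then
\begin{equation}\label{model}
A_k=A_{k-1}\cup\{\text{first site outside $A_{k-1}$ visited by the $k$th particle}\}.
\end{equation}
Thus $A_n$ has $n$ sites. Throughout, we write $R=n^{1/d}$, and $B_r$ is the open Euclidean ball of radius $r$ about $0$.

We say that the {\it inner bound} holds if there is a centred ellipsoid $\mathcal E$ of volume one such that, almost surely, for every $\eps\in(0,1)$,
\begin{equation}\label{inner}
(1-\eps)R\,\mathcal E\cap\Z^d\subset A_n\quad\text{for all large }n.
\end{equation}
We say that the {\it shape theorem} holds if, in addition,
\begin{equation}\label{outer}
A_n\subset(1+\eps)R\,\mathcal E\quad\text{for all large }n.
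\end{equation}
{\it Our aim is to find all the walks for which these statements are true, and to describe the cluster when the steps are attracted to a stable law.}

Blach\`ere \cite{B} proved the shape theorem, with bounds on the fluctuations, for centred walks with enough moments. As summarized in \cite[Section 1.4]{CTW}, four moments suffice for some of his results, $11+4d+\eps$ moments suffice for all of them, and $d+1$ moments are necessary. For $d=1$, da Costa, Thacker and Wade \cite{CTW} proved the inner bound for centred walks of finite variance. For symmetric walks on $\Z$ in the normal domain of attraction of a stable law of index $\alpha\in(1,2)$, they showed that the inner radius eventually lies between $cn$ and $c'n$, for some $0<c\le c'<1/2$. They posed four problems:
\begin{itemize}
\item Is the lower limit of the inner radius divided by $n$ a constant, and what is its value?
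\item Does the limit exist?
\item What happens for $\alpha\le1$?
\item What happens for $d\ge2$? In particular, does the shape theorem extend to walks with $d+1$ moments, and what can be said for stable walks?
\end{itemize}
We answer these questions below.

\medskip

Our approach comes from the work of Chen, Li and Zhou \cite{CLZ} on the nonlocal Stefan problem. They integrate the temperature in time, which turns the free boundary problem into a linear equation on the whole space with a bounded source. They pass to the limit by the Fourier transform, and identify the limit through a variational inequality. Only the behaviour of the Fourier transform of the kernel at the origin is needed.

To see what this suggests for \eqref{model}, let $u_n(x)$ be the number of steps taken from $x$ by the first $n$ particles. This function, the {\it odometer}, plays the role of the integrated temperature. Given a time scale $T=T(R)$, set
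$$
\rho_n=\frac1n\sum_{x\in A_n}\delta_{x/R},\qquad
\mu_n=\frac1{nT}\sum_{x\in\Z^d}u_n(x)\delta_{x/R},\qquad
v_n(x)=\frac{u_n(\lfloor Rx\rfloor)}{T}.
$$
Write $\hat\mu(\xi)=\int e^{-ix\cdot\xi}\mu(dx)$ for the Fourier transform. Counting arrivals and departures at each site gives
$$
\E\hat\rho_n(\xi)=1-T\big(1-\hat p(\xi/R)\big)\,\E\hat\mu_n(\xi).
$$
This leads to the following condition.
\begin{description}
\item[(F)] There is a function $T(r)>0$, regularly varying of index $\alpha\in(0,2]$, such that
$$\psi_r(\xi):=T(r)\big(1-\hat p(\xi/r)\big)\longrightarrow\psi(\xi)\quad\text{locally uniformly as }r\to\infty,$$
where $\re\psi(\xi)>0$ for $\xi\ne0$.
\end{description}
Condition (F) says that $X$ is attracted, with scalar norming and no centring, to a $d$-dimensional strictly $\alpha$-stable law. No symmetry is required. Under (P), every centred walk of finite variance satisfies (F) with $T(r)=r^2$ and $\psi(\xi)=\frac12\E(\xi\cdot X)^2$.

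The expected limit is the obstacle problem
\begin{equation}\label{limit}
\begin{cases}
\hat\rho=1-\psi\,\hat v & \text{in }\R^d,\\
v\ge0,\quad 0\le\rho\le1,\quad v(1-\rho)=0 & \text{a.e. in }\R^d,
\end{cases}
\end{equation}
for a pair $v,\rho\in L^1(\R^d)$. For a function $w\ge0$, let $\Pos(w)$ be the open set of points that have a neighbourhood on which the essential infimum of $w$ is positive.

\begin{thm}\label{thm-limit}
Assume {\rm(P)} and {\rm(F)}. Then \eqref{limit} has a unique solution $(v,\rho)$. Put $\Omega=\Pos(v)$. Almost surely,
\begin{itemize}
\item[(i)] $\rho_n\to\rho(x)\,dx$ weakly, and $v_n\to v$ in $L^1_{\rm loc}(\R^d)$;
\item[(ii)] for every compact $\Lambda\subset\Omega$, we have $R\Lambda\cap\Z^d\subset A_n$ for all large $n$.
\end{itemize}
\end{thm}

Next we determine the inner radius. For a positive definite matrix $Q$, write $|x|_Q=(x\cdot Q^{-1}x)^{1/2}$. Define
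\begin{equation}\label{radius}
a=a(d,\alpha)=\frac1{\sqrt\pi}\left(\frac{\Gamma(\frac{d+\alpha}2)}{\Gamma(\frac\alpha2)}\right)^{1/d}.
\end{equation}

\begin{thm}\label{thm-radius}
Assume {\rm(P)} and {\rm(F)}.
\begin{itemize}
\item[(i)] Suppose that $\psi(\xi)=(\xi\cdot Q\xi)^{\alpha/2}$, and multiply $T$ by a constant so that $\det Q=1$. Then
$$n^{-1/d}\min\{|x|_Q:x\in\Z^d\setminus A_n\}\longrightarrow a(d,\alpha)\quad\text{a.s.}$$
\item[(ii)] Whenever $\psi$ is real, and in particular for every symmetric $p$,
$$n^{-1/d}\min\{|x|:x\in\Z^d\setminus A_n\}\longrightarrow\dist(0,\R^d\setminus\Omega)\in(0,\infty)\quad\text{a.s.}$$
\end{itemize}
\end{thm}

For $d=1$, part (i) solves the first three problems of \cite{CTW}. For every $\alpha\in(0,2]$, the inner radius divided by $n$ converges almost surely to
$$\frac{\Gamma(\frac{1+\alpha}2)}{\sqrt\pi\,\Gamma(\frac\alpha2)},$$
which equals $1/2$ for $\alpha=2$ and $1/\pi$ for $\alpha=1$.

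The last two theorems assume nothing about $p$ beyond (P). The first shows that the Fourier condition with $\alpha=2$ is necessary as well as sufficient for the inner bound.

\begin{thm}\label{thm-inner}
Under {\rm(P)}, the following are equivalent.
\begin{itemize}
\item[(i)] Condition {\rm(F)} holds with $\alpha=2$.
\item[(ii)] The inner bound \eqref{inner} holds.
\item[(iii)] The measures $\E\rho_n$ converge weakly to a compactly supported probability measure, which in the case $d=1$ has mean zero.
\end{itemize}
\end{thm}

Hence zero mean and two moments give the inner bound in every dimension. Moreover, for $d\ge2$, centred ellipsoids are the only bounded limit shapes on the scale $n^{1/d}$.

\begin{thm}\label{thm-shape}
Under {\rm(P)}, the following are equivalent.
\begin{itemize}
\item[(i)] $\E|X|^{d+2}<\infty$ and $\E X=0$.
\item[(ii)] The shape theorem \eqref{inner}--\eqref{outer} holds.
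\item[(iii)] With positive probability there are $0<c<C<\infty$ such that $B_{cR}\cap\Z^d\subset A_n\subset B_{CR}$ for all large $n$.
\end{itemize}
\end{thm}

So the critical number of moments is $d+2$, and the extension to $d+1$ moments proposed in \cite{CTW} is false. We obtain no bounds on fluctuations.

Three difficulties arise in carrying the method of \cite{CLZ} over to \eqref{model}.
\begin{itemize}
\item The equation for $u_n$ contains noise, whose size depends on $u_n$ itself. We control it by an exponential martingale that produces only small relative errors.
\item Weak convergence cannot detect a single empty site. We test the equation against the Green function truncated in time, for which a crude uniform bound is enough. No Green function asymptotics or overshoot estimates are used.
\item In the converse part of Theorem \ref{thm-inner}, a particle might travel far away and return before it settles. We isolate a piece of its path on which this is unlikely.
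\end{itemize}

The link between internal DLA and the Stefan problem is due to Gravner and Quastel \cite{GQ}. The description of the odometer by an obstacle problem is due to Levine and Peres \cite{LP}, and martingales built from test functions are central in \cite{JLS}. These papers treat simple random walk. Fr\'ometa and Jara \cite{FJ} derived a nonlocal obstacle problem from a deterministic planar sandpile with a particular truncated stable kernel. The isotropic profile in Proposition \ref{prop-explicit} is the ``mesa with tails'' that V\'azquez \cite{V} obtained from the fractional porous medium equation. Our outer bound adapts the shell arguments of \cite{LBG,DLYY} to long jumps.

Section 2 contains uniqueness for \eqref{limit} and the a priori estimates. Section 3 describes the filled region and gives examples. The four theorems are proved in Section 4. Two longer arguments are placed in Appendices A and B.

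\section{Wellposedness and preliminaries}

Assumption (P) is in force from now on. The letters $c,C$ denote positive constants that may change from line to line. We write $(S_j)$ for a random walk with step law $p$ started at $0$. Since $p\ne\delta_0$, this walk leaves every finite set in finite mean time, so \eqref{model} is well defined.

\subsection{Transition kernels}

Define
$$
Lf(x)=\sum_yp(y)f(x+y)-f(x),\qquad P_t=e^{-t}\sum_{j\ge0}\frac{t^j}{j!}\,p^{*j},\qquad g_t=\int_0^tP_s\,ds.
$$
Then $\sum_xg_t(x)=t$. Since $\partial_tP_t=p*P_t-P_t$,
\begin{equation}\label{Lg}
f=g_t(z-\cdot)\quad\Longrightarrow\quad Lf(x)=P_t(z-x)-\one_{\{x=z\}}.
\end{equation}

Under (F), the function $\psi$ is continuous and homogeneous of degree $\alpha$, so $\re\psi(\xi)\ge c|\xi|^\alpha$. For $t>0$, the function $e^{-t\psi}$ is an integrable, continuous limit of characteristic functions. It is therefore the Fourier transform of a probability density $q_t\in C_0(\R^d)$, and $q_t(x)=t^{-d/\alpha}q_1(t^{-1/\alpha}x)$. We need the following form of the classical local limit theorem.

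\begin{lem}\label{lem-llt}
Assume {\rm(F)}. For every $s>0$,
$$\sup_{x\in\Z^d}\big|r^dP_{sT(r)}(x)-q_s(x/r)\big|\to0\quad\text{as }r\to\infty.$$
Moreover, $\|g_t\|_\infty\le Ct^{2/3}$ for all $t>0$.
\end{lem}

\begin{proof}
We claim that, for large $r$,
$$\re\psi_r(\xi)\ge c|\xi|^{\alpha/2}\qquad\text{for }\xi\in[-\pi r,\pi r]^d,\ |\xi|\ge1.$$
Fix a large $r_0$. If $|\xi|\le r/r_0$, the claim follows from the identity
$$\psi_r(\xi)=\frac{T(r)}{T(r/|\xi|)}\,\psi_{r/|\xi|}(\xi/|\xi|)$$
and Potter's bound \cite[Theorem 1.5.6]{BGT}, by which the quotient is at least $\frac12|\xi|^{\alpha/2}$. By (P), $\re\hat p<1$ on $[-\pi,\pi]^d\setminus\{0\}$. So if $|\xi|>r/r_0$, then $\re\psi_r(\xi)\ge cT(r)\ge cr^{\alpha/2}$, and the claim holds again. The first assertion now follows by dominated convergence in
$$r^dP_{sT(r)}(x)=(2\pi)^{-d}\int_{[-\pi r,\pi r]^d}e^{i\xi\cdot x/r}e^{-s\psi_r(\xi)}d\xi .$$

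The norm $\|P_t\|_\infty$ is at most $1$ and nonincreasing in $t$. For large $r$ we have $T(r)\le r^3$, hence $\|P_{r^3}\|_\infty\le Cr^{-d}\le C/r$. Thus $\|P_t\|_\infty\le Ct^{-1/3}$ for all $t>0$, and we integrate in $t$.
\end{proof}

\subsection{Uniqueness for the limit problem}

\begin{prop}\label{prop-unique}
Under {\rm(F)}, the problem \eqref{limit} has at most one solution.
\end{prop}

\begin{proof}
Given two solutions, put $w=v_1-v_2$ and $\omega=\rho_1-\rho_2$. Then $\omega\in L^2$ and $\hat\omega=-\psi\hat w$. Since $\hat w$ is bounded and $|\psi|\ge c|\xi|^\alpha$, we get $w\in L^2$. Also
$$w\omega=v_1(1-\rho_2)+v_2(1-\rho_1)\ge0.$$
By Plancherel's formula,
$$0\le\int w\omega\,dx=-(2\pi)^{-d}\int\re\psi\,|\hat w|^2d\xi.$$
Hence $w=0$, and then $\omega=0$.
\end{proof}

\subsection{A priori estimates}

Let $N_n=\sum_xu_n(x)$ be the total number of steps of the first $n$ particles. It is a stopping time for the sequence $(X_i)$.

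A Poisson variable of mean $t$ is at most $2t$ with probability at least $1/2$. Evaluating $S$ at an independent variable of this kind, we see that for every finite $F\subset\Z^d$, every $y$ and every $t>0$,
\begin{equation}\label{stay}
\PP\big(y+S_j\in F\text{ for all }0\le j\le2t\big)\le2|F|\,\|P_t\|_\infty .
\end{equation}

\begin{prop}\label{prop-time}
Under {\rm(F)}, almost surely $N_n\le CnT(R)$ for all large $n$.
\end{prop}

\begin{proof}
By Lemma \ref{lem-llt}, we can fix $K$ such that $n\|P_{KT(R)}\|_\infty\le1/4$ for large $n$. Put $m=\lceil2KT(R)\rceil$. By \eqref{stay} and the Markov property, each of the first $n$ particles takes more than $jm$ steps with probability at most $2^{-j}$, conditionally on the earlier particles. So $N_n/m$ is stochastically dominated by a sum of $n$ independent geometric variables of mean $2$. Hence $\PP(N_n>3nm)\le e^{-cn}$, and the Borel--Cantelli lemma applies.
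\end{proof}

The next estimate replaces the whole-space equation of \cite{CLZ}. For a bounded function $f$ on $\Z^d$, put
\begin{align*}
M_n(f)&=\sum_{x\in A_n}f(x)-nf(0)-\sum_xu_n(x)Lf(x),\\
V_n(f)&=\sum_{x\in A_n}|f(x)|+n|f(0)|+\sum_xu_n(x)|Lf(x)|.
\end{align*}

\begin{prop}\label{prop-mart}
Let $f$ be real with $|f|\le b$, where $b>0$. For $0<\eta\le1/2$ and $\kappa>0$,
$$\PP\big(|M_n(f)|>2\eta V_n(f)+\kappa b/\eta\big)\le2e^{-\kappa}.$$
\end{prop}

\begin{proof}
Let $\lambda=\pm\eta/b$ and $h=1+\lambda f$. Both $h$ and $h+Lh$ take values in $[1-\eta,1+\eta]$. Let $Y_i$ be the site from which the step $X_i$ is taken. It is determined by $X_1,\dots,X_{i-1}$, so
$$\Pi_j=\prod_{i\le j}\frac{h(Y_i+X_i)}{(h+Lh)(Y_i)}$$
is a positive martingale of mean one. By Fatou's lemma $\E\Pi_{N_n}\le1$, and therefore $\PP(\log\Pi_{N_n}>\kappa)\le e^{-\kappa}$.

The increments of $\log h$ telescope along the path of each particle. Thus
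$$\log\Pi_{N_n}=\sum_{x\in A_n}\log h(x)-n\log h(0)-\sum_xu_n(x)\big[\log(h+Lh)(x)-\log h(x)\big].$$
For $s,t\in[1-\eta,1+\eta]$ we have $|\log s-\log t-(s-t)|\le2\eta|s-t|$. Applying this to every term gives
$$\big|\log\Pi_{N_n}-\lambda M_n(f)\big|\le2\eta|\lambda|V_n(f).$$
The two choices of sign for $\lambda$ give the result.
\end{proof}

\section{Fundamental properties of the cluster}

\subsection{The filled region and boundedness}

We first solve \eqref{limit} in the isotropic case.

\begin{prop}\label{prop-explicit}
Let $\psi(\xi)=(\xi\cdot Q\xi)^{\alpha/2}$ with $\det Q=1$, and let $a$ be given by \eqref{radius}. Then \eqref{limit} has a solution with $\Omega=\{|x|_Q<a\}$. If $\alpha=2$, then $\rho=\one_\Omega$. If $\alpha<2$, then
\begin{equation}\label{profile}
\rho(x)=\frac1{\mathrm B(\frac{d+\alpha}2,1-\frac\alpha2)}\int_0^{\min\{1,\,a^2/|x|_Q^2\}}t^{\frac{d+\alpha}2-1}(1-t)^{-\frac\alpha2}dt,
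\end{equation}
where $\mathrm B$ is the beta function. In both cases $\rho<1$ on $\{|x|_Q>a\}$.
\end{prop}

\begin{proof}
After a volume preserving linear change of variables, $Q$ is the identity. Let $Z$ be the L\'evy process with densities $q_t$, started at $0$. Let $H_r$ be its exit law from $B_r$, and let $G_r$ be the density of its mean occupation measure before the exit. The function $G_r$ is integrable, nondecreasing in $r$, zero outside $B_r$, and locally bounded away from zero in $B_r$. For $\alpha=2$, the law $H_r$ is uniform on the sphere. For $\alpha<2$, it has the density
$$
H_r(x)=c_{d,\alpha}\frac{r^\alpha}{(|x|^2-r^2)^{\alpha/2}|x|^d}\one_{\{|x|>r\}},\qquad
c_{d,\alpha}=\frac{\Gamma(d/2)\sin(\pi\alpha/2)}{\pi^{1+d/2}}.
$$
See \cite{BGR} for these classical facts. Optional stopping for the martingale $e^{-i\xi\cdot Z_t}+\psi(\xi)\int_0^te^{-i\xi\cdot Z_s}ds$ gives $\hat H_r=1-\psi\hat G_r$. Define
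$$v=\frac d{a^d}\int_0^aG_r\,r^{d-1}dr,\qquad\rho=\frac d{a^d}\int_0^aH_r\,r^{d-1}dr.$$
Then $\hat\rho=1-\psi\hat v$, the function $v$ vanishes outside $B_a$, and $\Pos(v)=B_a$.

If $\alpha=2$, then $\rho$ is the uniform law on $B_a$, and $|B_a|=1$. If $\alpha<2$, the substitution $t=r^2/|x|^2$ shows that $\rho(x)$ equals $d\,c_{d,\alpha}/(2a^d)$ times the integral in \eqref{profile}. By the reflection formula for $\Gamma$,
$$\frac{d\,c_{d,\alpha}}{2a^d}\,\mathrm B\Big(\frac{d+\alpha}2,1-\frac\alpha2\Big)=\frac{\Gamma(\frac{d+\alpha}2)}{a^d\pi^{d/2}\Gamma(\frac\alpha2)}=1.$$
This proves \eqref{profile}. In particular $0\le\rho\le1$ and $\rho=1$ on $B_a$, so $(v,\rho)$ solves \eqref{limit}.
\end{proof}

For other real symbols we have no formula, and the following statement takes its place.

\begin{prop}[Saturation]\label{prop-sat}
Assume {\rm(F)} with $\psi$ real. Then $0\in\Omega$. If $\rho=1$ a.e. in $B_r$, then $B_r\subset\Omega$.
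\end{prop}

The limit $\rho$ says nothing about a set of $o(n)$ particles, so the outer bound needs its own argument.

\begin{prop}[Boundedness]\label{prop-outer}
If $\E|X|^{d+2}<\infty$ and $\E X=0$, then \eqref{outer} holds almost surely, for every $\eps>0$, with $\mathcal E=\Omega$.
\end{prop}

These two propositions are proved in Appendices A and B. They use Theorem \ref{thm-limit}, whose proof relies only on Section 2.

\subsection{Growth at distant places}

We illustrate the theorems with the laws $p(x)=c(1+|x|)^{-d-\beta}$, where $\beta>0$. By Theorem \ref{thm-shape}, the shape theorem holds exactly when $\beta>d+2$. It can fail in two ways.

\medskip
\noindent\textbf{Example 1.} {\it A few particles settle far away.}

Let $2\le\beta\le d+2$. Taylor's formula shows that (F) holds with $\alpha=2$, where $T(r)=r^2$ for $\beta>2$ and $T(r)=r^2/\log r$ for $\beta=2$. So all but $o(n)$ particles form a completely filled ball. However, Theorem \ref{thm-shape} gives $\limsup_n n^{-1/d}\max_{x\in A_n}|x|=\infty$ almost surely. The case $\beta=2$ shows that finite variance is not necessary for the inner bound, even for $d=1$.

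\medskip
\noindent\textbf{Example 2.} {\it A positive fraction of the particles settle outside the filled ball.}

Let $\beta<2$. A Riemann sum approximation gives (F) with $\psi(\xi)=|\xi|^\beta$. The largest filled ball about the origin holds an asymptotic fraction
$$\frac{\Gamma(\frac{d+\beta}2)}{\Gamma(\frac\beta2)\Gamma(1+\frac d2)}$$
of the particles. In the plane this fraction is $\beta/2$. The other particles are spread with the density \eqref{profile}.

\section{Proofs of main results}

\subsection{Convergence to the obstacle problem}

\begin{proof}[Proof of Theorem \ref{thm-limit}]
Write $T=T(R)$. Then $T\ge n^{\alpha/(2d)}$ for large $n$.

\smallskip
{\it Step 1. Two forms of the equation for $u_n$.}
Fix a rational $s>0$. We apply Proposition \ref{prop-mart} to $f=g_{sT}(z-\cdot)$, with $b=C(sT)^{2/3}$, $\eta=T^{-1/6}$ and $\kappa=(\log n)^2$. Then $\kappa b/\eta=o(T)$. There are $O(n^2)$ sites with $|z|\le R^2$, and $0\le g_{sT}*\one_{A_n}\le sT$. By \eqref{Lg} and the Borel--Cantelli lemma, almost surely, for all large $n$ and all $|z|\le R^2$,
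\begin{multline}\label{duhamel}
\big|u_n(z)-P_{sT}*u_n(z)-ng_{sT}(z)+g_{sT}*\one_{A_n}(z)\big|\\
\le\eps_n\big(u_n(z)+P_{sT}*u_n(z)+ng_{sT}(z)+T\big).
\end{multline}
Here $\eps_n=\eps_n(s)\to0$ is deterministic.

Next, let $\chi$ be the indicator of a bounded box with rational corners, and let $f(x)=\hat\chi(x/R)$. Then $T\,Lf(x)=-\widehat{\psi_R\chi}(x/R)$. By Proposition \ref{prop-time}, almost surely $V_n(f)=O(n)$. Apply Proposition \ref{prop-mart} to the real and imaginary parts of $f$, with $\eta=n^{-1/2}$ and $\kappa=(\log n)^2$. We obtain $M_n(f)=o(n)$ almost surely, that is,
\begin{equation}\label{weak}
\int\hat\chi\,d\rho_n-\hat\chi(0)+\int\widehat{\psi_R\chi}\,d\mu_n\longrightarrow0.
\end{equation}

Fix a realization for which \eqref{duhamel} holds for all rational $s$, \eqref{weak} holds for all such $\chi$, and the masses $\mu_n(\R^d)=N_n/(nT)$ are bounded. Every subsequence has a further subsequence along which $\mu_n\to\mu$ and $\rho_n\to\rho$ vaguely, for finite measures $\mu$ and $\rho$. Each site holds at most one particle, so $\rho$ has a density with values in $[0,1]$, which we also call $\rho$. In Steps 2--4 we work along this subsequence.

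\smallskip
{\it Step 2. The linear equation.}
By (F), $\widehat{\psi_R\chi}\to\widehat{\psi\chi}$ uniformly. Both $\hat\chi$ and $\widehat{\psi\chi}$ belong to $C_0(\R^d)$. So \eqref{weak} and Fubini's theorem give
$$\int\chi\,(\hat\rho-1+\psi\hat\mu)\,d\xi=0.$$
The bracket is continuous and the box is arbitrary, so $\hat\rho=1-\psi\hat\mu$. At $\xi=0$ this says that $\rho$ has mass one. Therefore $\rho_n\to\rho$ weakly.

\smallskip
{\it Step 3. Strong convergence of the odometer.}
By Lemma \ref{lem-llt}, $T^{-1}P_{sT}*u_n(z)=q_s*\mu_n(z/R)+o(1)$ uniformly in $z$. Since $q_s\in C_0(\R^d)$,
\begin{equation}\label{smooth}
T^{-1}P_{sT}*u_n(\lfloor Rx\rfloor)\longrightarrow q_s*\mu(x)\quad\text{locally uniformly in }x.
\end{equation}
Fix $K>0$, sum \eqref{duhamel} over $|z|\le KR+\sqrt d$, and divide by $nT$. Each of the functions $ng_{sT}$ and $g_{sT}*\one_{A_n}$ has total sum $nsT$. Hence
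$$\limsup_n\|v_n-q_s*\mu\|_{L^1(B_K)}\le2s.$$
As $s$ can be arbitrarily small, $(v_n)$ is Cauchy in $L^1(B_K)$. So $v_n\to v$ in $L^1_{\rm loc}$ for some $v\ge0$. The measures $v_n\,dx$ and $\mu_n$ have the same vague limit. Thus $\mu=v\,dx$ and $v\in L^1$.

\smallskip
{\it Step 4. There are no holes.}
If $z\notin A_n$, then $u_n(z)=0$. For such a site with $|z|\le R^2$, and for large $n$, \eqref{duhamel} gives
$$T^{-1}P_{sT}*u_n(z)\le\frac{s+\eps_n}{1-\eps_n}.$$
Compare this with \eqref{smooth}. It follows that every point of the open set
$$\Omega'=\bigcup_{s\in\mathbb Q,\ s>0}\{x:q_s*v(x)>s\}$$
has a neighbourhood $U$ such that $RU\cap\Z^d\subset A_n$ for large $n$. In particular, $\rho=1$ a.e. in $\Omega'$. Outside $\Omega'$ we have $q_s*v\le s$ for all rational $s$, while $q_s*v\to v$ in $L^1$ as $s\to0$. So $v=0$ a.e. outside $\Omega'$, and $(v,\rho)$ solves \eqref{limit}.

\smallskip
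This proves existence. By Proposition \ref{prop-unique}, the limit depends neither on the subsequence nor on the realization, which gives (i). Step 4 now applies to the whole sequence. If $v\ge c>0$ a.e. near $x$, then $q_s*v(x)\ge c/2>s$ for small $s$. Hence $\Omega\subset\Omega'$, and (ii) follows by compactness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-radius}]
In both parts, the lower bound comes from Theorem \ref{thm-limit}(ii), with Proposition \ref{prop-explicit} identifying $\Omega$ in part (i).

For the upper bound in (i), suppose that $A_n$ contains every site with $|x|_Q<rR$ for infinitely many $n$. By Theorem \ref{thm-limit}(i), $\rho=1$ a.e. in $\{|x|_Q<r\}$. So $r\le a$ by Proposition \ref{prop-explicit}.

In (ii), the same reasoning with the Euclidean norm gives $B_r\subset\Omega$, by Proposition \ref{prop-sat}. The limit is positive because $0\in\Omega$. It is finite because $|\Omega|\le\int\rho=1$.
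\end{proof}

\subsection{Equivalent characterization of the inner bound}

\begin{proof}[Proof of Theorem \ref{thm-inner}]
Assume (i). A strictly $2$-stable law is a centred Gaussian law, so we may normalize $T$ to have $\psi(\xi)=\xi\cdot Q\xi$ with $\det Q=1$. Then (ii) follows from Theorem \ref{thm-radius}(i). If (ii) holds, counting sites shows that $\rho_n\to\one_{\mathcal E}\,dx$ weakly, almost surely. This gives (iii).

Now assume (iii). Call the limit $\rho$, and let its support lie in $B_K$. As before, $\rho$ has a density bounded by $1$. Write $\Phi=1-\hat p$.

\smallskip
{\it Step 1. A piece of path that stays at distance $O(R)$.}
The set $F_n=A_n\setminus B_{KR}$ satisfies $\E|F_n|=o(n)$. Choose integers $m=m(n)\to\infty$ with $m/n\to0$ and $\E|F_n|/m\to0$.

Take the walk $S$ independent of the clusters, and let $t_k$ be its exit time from $A_{k-1}$. Let $H_k$ be the law of $S_{t_k}$ given the clusters. It is also the law of the $k$th added site given $A_0,\dots,A_{k-1}$. Let $I$ and $I'$ be uniform on $\{1,\dots,m\}$ and $\{m+1,\dots,n\}$, independent of each other and of everything else. Then $t_I\le t_{I'}$. The variable $m^{-1/d}S_{t_I}$ has law $\E\rho_m$, and the law of $S_{t_{I'}}/R$ is within $m/n$ of $\E\rho_n$ in total variation. So
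\begin{equation}\label{ends}
S_{t_I}/R\to0\ \text{ in probability},\qquad S_{t_{I'}}/R\to\rho\ \text{ in law}.
\end{equation}

Put $S'_j=S_{t_I+j}-S_{t_I}$. This is a random walk independent of the clusters, of $I$ and $I'$, and of $S$ up to time $t_I$. Let $\sigma$ be the first $j$ with $|S'_j|>2KR$. We claim that
\begin{equation}\label{claim}
\PP(t_{I'}-t_I>\sigma)\to0.
\end{equation}

Given the clusters, $S_{t_I}$ has law $H=m^{-1}\sum_{k\le m}H_k$. Each site is added at most once, so $\E\big[\sum_{k\ge j}H_k(x)\mid A_0,\dots,A_{j-1}\big]\le1$. Therefore
$$
\E\sum_xH(x)^2\le\frac2{m^2}\sum_x\sum_{j\le m}\E\Big[H_j(x)\sum_{k\ge j}H_k(x)\Big]\le\frac2m .
$$
If $t_{I'}-t_I>\sigma$ and $|S_{t_I}|\le KR$, then $S_{t_I}+S'_\sigma\in F_n$. By independence and the Cauchy--Schwarz inequality,
$$\PP(S_{t_I}+S'_\sigma\in F_n)=\E\,H(F_n-S'_\sigma)\le\big(2\,\E|F_n|/m\big)^{1/2}\to0.$$
Together with \eqref{ends}, this proves \eqref{claim}.

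\smallskip
{\it Step 2. The Fourier transform.}
Let $\zeta=\min\{t_{I'}-t_I,\sigma\}$. By \eqref{ends} and \eqref{claim}, $S'_\zeta/R\to\rho$ in law. Given the clusters, $I$, $I'$ and $S_{t_I}$, the time $\zeta$ is a stopping time for $S'$, and $\E\zeta\le\E\sigma<\infty$. Optional stopping gives
$$1-\E e^{-i\xi\cdot S'_\zeta/R}=\Phi(\xi/R)\,\E\sum_{0\le j<\zeta}e^{-i\xi\cdot S'_j/R}.$$
The last expectation equals $\tau_n\hat\nu_n(\xi)$, where $\tau_n=\E\zeta$ and $\nu_n$ is a probability measure on the closure of $B_{2K}$. Hence
\begin{equation}\label{embed}
\tau_n\Phi(\xi/R)\,\hat\nu_n(\xi)\to1-\hat\rho(\xi)\ \text{ locally uniformly},\qquad|\hat\nu_n(\xi)-1|\le2K|\xi|.
\end{equation}

\smallskip
{\it Step 3. The behaviour of $\Phi$ at the origin.}
Let $\bar x$ be the mean of $\rho$. Then $1-\hat\rho(\xi)=\Psi(\xi)+O(|\xi|^{\gamma+1})$ near $0$, where
$$
\gamma=1,\ \ \Psi(\xi)=i\bar x\cdot\xi\quad\text{if }\bar x\ne0;\qquad
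\gamma=2,\ \ \Psi(\xi)=\tfrac12\int(\xi\cdot x)^2\rho(dx)\quad\text{if }\bar x=0.
$$
Fix $K'>0$ and a small $\eps>0$. For real $r\to\infty$, take $n=\lceil(\eps r)^d\rceil$, so that $R/r\to\eps$. Evaluating \eqref{embed} at $R\xi/r$ gives
$$\limsup_{r\to\infty}\sup_{|\xi|\le K'}\big|\eps^{-\gamma}\tau_n\Phi(\xi/r)-\Psi(\xi)\big|\le C\eps,$$
with $C$ independent of $\eps$. Take any $\xi_0$ with $\Psi(\xi_0)\neq0$. We divide by the modulus of the value at $\xi_0$, which removes the factor $\eps^{-\gamma}\tau_n$, and then let $\eps\to0$. This yields
\begin{equation}\label{ratio}
\frac{\Phi(\xi/r)}{|\Phi(\xi_0/r)|}\longrightarrow\frac{\Psi(\xi)}{|\Psi(\xi_0)|}\quad\text{locally uniformly in }\xi.
\end{equation}

Suppose that $\bar x\ne0$, so that $d\ge2$. Choose $\xi$ orthogonal to $\bar x$ and $\xi_0$ parallel to $\bar x$, both of length $1/(4K)$. The limit in \eqref{ratio} is then zero. But $|\hat\rho|<1$ away from the origin, because $\rho$ has a density. So \eqref{embed} shows that $|\Phi(\xi/R)|/|\Phi(\xi_0/R)|$ stays away from zero, a contradiction.

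Thus $\bar x=0$, and $\Psi$ is a positive definite quadratic form. Put $T(r)=\Psi(\xi_0)/|\Phi(\xi_0/r)|$. By \eqref{ratio}, $T$ is regularly varying of index $2$, and (F) holds with $\psi=\Psi$.
\end{proof}

\subsection{The optimal moment condition}

\begin{proof}[Proof of Theorem \ref{thm-shape}]
Statement (i) implies (ii) by Theorem \ref{thm-limit}(ii) and Propositions \ref{prop-explicit} and \ref{prop-outer}. Clearly (ii) implies (iii).

Assume (iii), and call the event in question $G$. We claim that, for each $\gamma>0$,
\begin{equation}\label{boot}
\liminf_n n^{-\gamma}N_n>0\ \text{ a.s. on }G\quad\Longrightarrow\quad\E|X|^{d\gamma}<\infty.
\end{equation}
Indeed, a step $X_i$ with $i\le N_n$ joins two sites of $A_n$. On $G$ it has length at most $2Cn^{1/d}$ when $n$ is large. Taking $n$ of order $i^{1/\gamma}$, we find that $\limsup_i|X_i|/i^{1/(d\gamma)}<\infty$ with positive probability. By the second Borel--Cantelli lemma, this is impossible if $\E|X|^{d\gamma}=\infty$. We use \eqref{boot} three times.

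First, $N_n\ge n-1$, so $\E|X|<\infty$. Suppose that $b=\E X\ne0$. Then $\inf_jb\cdot S_j$ is finite almost surely, and for every $\eps>0$,
$$\E\,\big|\{x\in A_n:b\cdot x<-\eps R\}\big|\le n\,\PP\big(\inf_jb\cdot S_j<-\eps R\big)=o(n).$$
By Fatou's lemma, this contradicts the inner inclusion in (iii) when $\eps$ is small. Hence $\E X=0$.

Second, $A_n$ consists of $n$ distinct sites, so
$$cn^{1+1/d}\le\sum_{x\in A_n}|x|\le\sum_{i\le N_n}|X_i|\qquad\text{for }n\ge2.$$
By the strong law of large numbers, the right side is $O(N_n)$. So \eqref{boot} applies with $\gamma=1+1/d$, and in particular $\E|X|^2<\infty$.

Third, (F) now holds with $T(r)=r^2$. Theorem \ref{thm-limit} gives $\liminf N_n/(nR^2)\ge\int v$ almost surely. The integral is positive, since $v=0$ would force $\rho=\delta_0$. So \eqref{boot} applies with $\gamma=1+2/d$, and $\E|X|^{d+2}<\infty$.
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop-sat}}

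\begin{proof}
The case $\alpha=2$ follows from Proposition \ref{prop-explicit}, so let $\alpha<2$. Let $Z_t$ have density $q_t$. We use the following standard facts about symmetric stable laws \cite[Section 14 and Corollary 8.9]{S}. One has $\psi(\xi)=\int(1-\cos\xi\cdot y)\,\nu(dy)$, where $\nu$ is symmetric and $\nu(\lambda U)=\lambda^{-\alpha}\nu(U)$. For $\delta>0$, and for open sets $U$ at positive distance from $0$,
\begin{equation}\label{levy}
\PP(|Z_t|\ge\delta)\le C_\delta t,\qquad\liminf_{t\to0}t^{-1}\PP(Z_t\in U)\ge\nu(U).
\end{equation}

Let $x\ne0$. Since $\psi(x)>0$ and $\nu$ is symmetric, the half-space $\{y:y\cdot x>0\}$ has positive $\nu$-measure. It is the increasing union of the dilates of the ball $x+B_{|x|}$. By homogeneity,
\begin{equation}\label{charge}
\nu(x+B_{b})>0\quad\text{for some }b<|x|.
\end{equation}

If $w,\omega\in L^1$ satisfy $\psi\hat w=\kappa-\hat\omega$ for a constant $\kappa$, then comparing Fourier transforms shows that, for every $s>0$,
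\begin{equation}\label{cont-duhamel}
w=q_s*w+\kappa\int_0^sq_t\,dt-\int_0^sq_t*\omega\,dt\quad\text{a.e.}
\end{equation}
The function $k_s=\int_{s/2}^sq_t\,dt$ is continuous. Since $\psi$ is real, $q_1(0)>0$, and so $k_s(0)=cs^{1-d/\alpha}$. Taking $w=v$ in \eqref{cont-duhamel} gives $v\ge k_s-s$ a.e. For small $s$ this shows that $0\in\Omega$.

Now suppose that $\rho=1$ a.e. in $B_r$. Fix $\lambda>1$, and put
$$v_\lambda(x)=\lambda^\alpha v(x/\lambda),\qquad\rho_\lambda(x)=\rho(x/\lambda),\qquad w=v_\lambda-v.$$
Since $u_{\lfloor\lambda^dn\rfloor}\ge u_n$, Theorem \ref{thm-limit}(i) and the regular variation of $T$ give $w\ge0$. Also $\psi\hat w=(\lambda^d-1)-(\hat\rho_\lambda-\hat\rho)$, and $\rho_\lambda-\rho\le\one_{\R^d\setminus B_r}$. By \eqref{levy} and \eqref{cont-duhamel}, for each $r'<r$,
\begin{equation}\label{lower}
w\ge q_s*w+(\lambda^d-1)k_s-C_{r'}s^2\quad\text{a.e. in }B_{r'}.
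\end{equation}
The right side is continuous. For small $s$ it is positive at the origin, so $0\in\Pos(w)$.

Suppose that $B_r\not\subset\Pos(w)$, and take a point $x\notin\Pos(w)$ of smallest norm. Then $0<|x|<r$. Choose $b$ as in \eqref{charge}. By compactness, $w\ge c>0$ a.e. in $B_b$. So \eqref{levy} gives, for small $s$,
$$q_s*w(x)\ge c\,\PP(Z_s\in x+B_b)\ge c's.$$
The right side of \eqref{lower} is then positive at $x$ for small $s$, which contradicts the choice of $x$.

Therefore $B_r\subset\Pos(w)\subset\Pos(v_\lambda)=\lambda\Omega$. Letting $\lambda\downarrow1$ gives $B_r\subset\Omega$.
\end{proof}

\section{Proof of Proposition \ref{prop-outer}}

Here $T(r)=cr^2$ and $\psi(\xi)=\xi\cdot Q\xi$ with $\det Q=1$. All lengths are measured in the norm $|\cdot|_Q$, and $D(r)=\{|x|_Q\le r\}$. Lemma \ref{lem-llt} gives $\|P_t\|_\infty\le Ct^{-d/2}$ for all $t>0$. We first show that a particle cannot travel far through a sparse part of the cluster.

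\begin{lem}\label{lem-cross}
There is a constant $C_1$ with the following property. Let $r,w,m>0$. Suppose that, at a stopping time of $(X_i)$, the $k$th particle is at a site $y\notin D(r+w)$, and that $|A_{k-1}\setminus D(r)|\le m$. Then the conditional probability that this particle later visits a site at distance more than $w$ from $y$ is at most
$$\theta(m,w):=C_1(m/w^d)^{2/(d+2)}.$$
\end{lem}

\begin{proof}
Before the first such visit, the particle must stay in $F=A_{k-1}\setminus D(r)$. Let $S$ be the walk formed by the steps after the stopping time. For any $t>0$, the event implies that either $\max_{j\le2t}|S_j|_Q>w$, or $y+S_j\in F$ for all $j\le2t$. By Doob's inequality and \eqref{stay}, its probability is at most $Ct/w^2+Cmt^{-d/2}$. Take $t=(mw^2)^{2/(d+2)}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-outer}]
Let $W(r)$ be the number of particles among the first $n$ that visit a site outside $D(r)$. Then $|A_n\setminus D(r)|\le W(r)$. Let $J(w)$ be the number of $i\le N_n$ with $|X_i|_Q>w$.

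By Proposition \ref{prop-time}, $N_n\le CR^{d+2}$ for large $n$. The moment assumption gives, almost surely, $\sum_{i\le N}|X_i|_Q^{d+2}=O(N)$ and $\max_{i\le N}|X_i|_Q^{d+2}=o(N)$. Fix $\delta>0$. Then, almost surely, for all large $n$,
\begin{equation}\label{jumps}
J(\delta R)=0,\qquad J(w)\le C(R/w)^{d+2}\quad\text{for all }w>0.
\end{equation}

{\it Step 1. Crossing one shell.}
We claim that, for deterministic $r,w,m,M,h>0$ with $h\ge4M\theta(m,w)$,
\begin{equation}\label{shell}
\PP\big(|A_n\setminus D(r)|\le m,\ W(r+w)\le M,\ W(r+3w)>J(w)+h\big)\le e^{-h/2}.
\end{equation}
Say that a particle $k\le n$ begins a trial when it first leaves $D(r+w)$, provided that $|A_{k-1}\setminus D(r)|\le m$. The trial succeeds if the particle later gets farther than $w$ from this exit point. Each trial is decided before the next one begins. By Lemma \ref{lem-cross}, it succeeds with conditional probability at most $\theta=\theta(m,w)$. So the number $\Sigma$ of successes among the first $\lfloor M\rfloor$ trials satisfies $\E e^\Sigma\le e^{2M\theta}\le e^{h/2}$.

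A particle with no step longer than $w$ leaves $D(r+w)$ at a point of $D(r+2w)$. To leave $D(r+3w)$, it must then move farther than $w$. So $\Sigma>h$ on the event in \eqref{shell}, and Markov's inequality proves the claim.

\smallskip
{\it Step 2. At most $n^{2/3}$ particles leave $D((a+9\delta)R)$.}
Choose $\eps_0\in(0,4^{-d})$, and then $\eps_1>0$, such that
$$\theta(\eps_0n,\delta R)\le4^{-d}/8,\qquad\theta(\eps_1n,\delta R)\le\eps_0/8.$$
These conditions do not depend on $n$. By Theorem \ref{thm-limit} and Proposition \ref{prop-explicit}, $|A_n\setminus D(aR)|\le\eps_1n$ for large $n$. Apply \eqref{shell} with $r=aR$, $w=\delta R$, $m=\eps_1n$, $M=n$ and $h=\eps_0n/2$. With \eqref{jumps} and the Borel--Cantelli lemma, this gives $W((a+3\delta)R)\le\eps_0n$ for large $n$.

Now put $j_*=\lfloor(\log_2n)/(6d)\rfloor$ and
$$r_0=(a+3\delta)R,\qquad w_j=2^{-j}\delta R,\qquad r_{j+1}=r_j+3w_j,\qquad m_j=4^{-dj}\eps_0n.$$
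For $0\le j<j_*$ and large $n$ we have
$$\theta(m_j,w_j)\le4^{-d}/8,\qquad m_{j+1}\ge\eps_0n^{2/3},\qquad J(w_j)\le C_\delta n^{1/2}\le m_{j+1}/2.$$
Apply \eqref{shell} with $r=r_j$, $w=w_j$, $m=M=m_j$ and $h=m_{j+1}/2$. The exceptional probabilities are summable over $j<j_*$ and $n$. Hence, almost surely for large $n$, the bound $W(r_j)\le m_j$ implies $W(r_{j+1})\le m_{j+1}$ for every $j<j_*$. We know that $W(r_0)\le m_0$. Since $r_{j_*}\le(a+9\delta)R$ and $m_{j_*}\le n^{2/3}$, induction gives
\begin{equation}\label{few}
W\big((a+9\delta)R\big)\le n^{2/3}\quad\text{for all large }n.
\end{equation}

{\it Step 3. The remaining particles.}
Put $r=(a+9\delta)R$, $w=\delta R$ and $\theta=\theta(n^{2/3},w)=C_\delta n^{-2/(3(d+2))}$. Fix $k\le n$. For $i\ge0$, let $G_i$ be the event that $|A_{k-1}\setminus D(r)|\le n^{2/3}$, and that the $k$th particle leaves $D(r+(2i+1)w)$ with no step longer than $w$ up to and including its first exit.

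On $G_i$, the exit point lies in $D(r+(2i+2)w)$. For $G_{i+1}\subset G_i$ to occur, the particle must move farther than $w$ from that point. Lemma \ref{lem-cross} gives $\PP(G_{i+1})\le\theta\,\PP(G_i)$. With $\ell=5(d+2)$ we obtain
$$\PP(G_\ell)\le\theta^\ell=O(n^{-10/3}),$$
which is summable over $k\le n$ and $n$. Together with \eqref{jumps} and \eqref{few}, this shows that almost surely
$$A_n\subset D\big((a+(2\ell+10)\delta)R\big)\quad\text{for all large }n.$$
The number $\ell$ depends only on $d$, and $\delta>0$ is arbitrary. This proves \eqref{outer}.
\end{proof}

\end{document}
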